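\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\MM}{\mathfrak M}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\cc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\xii}{\boldsymbol\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\dist}[1]{\|#1\|_{\R/\Z}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

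\title{Rational points of large height on random Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Suzuki computed the average number of rational points in an adelic
neighborhood on Fano hypersurfaces of degree $d$ in $\PP^n$, when the height of the
points is not too large compared with the coefficients. We enlarge their range of
heights for all $n\ge d\ge2$. The new range is optimal if $n=d$ or $n\ge2^{d+4}d^3$.
In the latter case, without adelic conditions, we obtain an asymptotic formula at all
heights. It has a second main term, which comes from hyperplanes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V\subset\PP^n_\Q$ be a smooth hypersurface of degree $d\le n$. For most $(d,n)$
it is not known how to count the rational points of $V$ near a given adelic point,
but one can do so on average over $V$. Le Boudec \cite{LB} found this average when no
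adelic condition is imposed. Matsuzawa and Suzuki \cite{MS}, using ideas of Browning,
Le Boudec and Sawin \cite{BLS}, found it uniformly in the adelic neighborhood. Both
results bound the height of the points by a power of the size of the coefficients.
We ask how large this power can be.

\begin{definition}
Let $n\ge d\ge2$ and $A,B\ge1$.
\begin{enumerate}
\item Put $N_{d,n}=\binom{n+d}{d}$. The norm $\|f\|$ of a form is the Euclidean norm
of its coefficient vector. Let $\V_{d,n}(A)$ be the set of hypersurfaces in $\PP^n_\Q$
defined by primitive integral forms $f$ of degree $d$ with $\|f\|\le A$.
\item For each place $p$ of $\Q$, take $\xi_p\in\PP^n(\Q_p)$ and $\sigma_p\in(0,1]$.
For $p<\infty$ we require $\sigma_p=p^{-e_p}$ with integers $e_p$, almost all zero.
Put $q=\prod_{p<\infty}p^{e_p}$ and $\q=q/\sigma_\infty$.
\item Let $d_p(x,y)=\|\xx\wedge\yy\|_p/(\|\xx\|_p\|\yy\|_p)$, with the maximum norm
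for $p<\infty$ and the Euclidean norm for $p=\infty$. Let $H(x)=\|\xx\|^{n+1-d}$,
where $\xx$ is a primitive integral representative of $x$. Put
\[
X=B^{\frac1{n+1-d}},\qquad
N_V(B;\xi,\sigma)=\#\{x\in V(\Q)\mid H(x)\le B,\ d_p(x,\xi_p)\le\sigma_p
\text{ for all }p\}.
\]
\item Define $R=R_{d,n}(A,B;\xi,\sigma)$ by
\[
\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)
=\widetilde C_{d,n}(\xi,\sigma)A^{N_{d,n}-1}B\,(1+R),
\]
where $\widetilde C_{d,n}(\xi,\sigma)$ is the constant of \cite{MS}, recalled in
\eqref{eq:C}.
\end{enumerate}
\end{definition}

For $(n,d)\ne(2,2)$, \cite[Theorem~1.4]{MS} estimates $R$ under the conditions
\begin{equation}\label{eq:old}
B\ge\q^n,\qquad
A\ge\max\Bigl(\q,\ X^{\frac{d+1}{2n+1}},\ \q^{\frac{n-1}{2n-1}}X^{\frac d{2n-1}}\Bigr).
\end{equation}
We keep the conditions $B\ge\q^n$ and $A\ge\q$, and weaken the other two. Put
\[
\theta=\begin{cases}n&\text{if }n<26d,\\
\max\bigl(n,\frac1d\binom{n-24d}{d}\bigr)&\text{if }n\ge26d,\end{cases}
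\qquad
A_0=\begin{cases}(\q^{n-1}B)^{1/n}&\text{if }n=d,\\
\max(\q,X^{1/\theta})&\text{if }n>d.\end{cases}
\]
The conditions \eqref{eq:old} imply $A\ge A_0$. Our first theorem covers every Fano
pair $(d,n)$.

\begin{theorem}\label{thm:one}
Let $n\ge d\ge2$. For $B\ge\q^n$ and $A\ge A_0$, we have
\[
R\ll\Bigl(\frac{A_0}A+\frac\q X+\frac{\q^n}B\Bigr)B^\eps,
\]
where the implicit constant depends only on $d,n,\eps$.
\end{theorem}

For cubic surfaces with $\q=1$, the range $B\le A^{5/3}$ of \eqref{eq:old} thus
becomes $B\le A^3$. For fixed $d$, the admissible value of $\log X/\log A$ now has
order $n^d$ instead of $n$. In our second theorem $B$ has no upper bound at all.

\begin{theorem}\label{thm:two}
Let $d\ge2$ and $n\ge2^{d+4}d^3$. For $B\ge\q^n$ and $A\ge\q$, we have
\begin{equation}\label{eq:two}
R\ll\bigl(\q A^{-1}+A^{-\frac12}+\q B^{-\frac1n}\bigr)\min(A,B)^\eps
+\frac{\q X^{d-1}}{A^{N_{d,n-1}-1}}.
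\end{equation}
If $\q=1$, then for all $A,B\ge1$ the sum
$\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)$ equals
\begin{equation}\label{eq:all}
\Bigl(\widetilde C_{d,n}A^{N_{d,n}-1}B
+C'_{d,n}A^{N_{d-1,n}}B^{\frac n{n+1-d}}\Bigr)
\Bigl(1+O\bigl(A^{-\frac13}+B^{-\frac1{2n}}\bigr)\Bigr),
\end{equation}
with $C'_{d,n}>0$ given by \eqref{eq:Cprime}. The implicit constants depend only on
$d,n,\eps$.
\end{theorem}

The hypersurfaces containing a fixed linear space limit any result of this kind.

\begin{proposition}\label{prop:lower}
Let $n\ge d\ge2$ and $\xi_p=(1:0:\cdots:0)$ for all $p$. Then $1+R\gg\q^n/B$.
If $B\ge\q^n$, we also have
\[
1+R\gg\Delta_k\coloneqq\frac{\q^{n-k}X^{k+d-n}}{A^{N_{d,k}-1}}
\qquad(1\le k\le n-1).
\]
\end{proposition}

\begin{remark}
If $n=d$, then $\Delta_1=(A_0/A)^n$, so neither hypothesis of Theorem~\ref{thm:one}
can be relaxed in an asymptotic formula that is uniform in $\xi$. The last term of
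\eqref{eq:two} is $\Delta_{n-1}$, so it cannot be reduced.

For $d<n<2^{d+4}d^3$ we do not determine the exact range. When $\q=1$,
Proposition~\ref{prop:lower} shows that $R$ can be small only if $X\ll A^\Theta$, where
\[
\Theta=\min_{1\le j<d}\frac1j\biggl(\binom{n+j}{d}-1\biggr)\le\frac{N_{d,n}}{d-1}.
\]
It seems likely that $\Theta$ is always the true exponent. For $n\ge26d$, comparing
binomial coefficients gives $\theta\ge(1-1/d)(1-25d/n)^d\,\Theta$. In particular,
$\theta\ge\Theta/8$ whenever $n\ge26d^2$.
\end{remark}

Theorem~\ref{thm:one} has the following consequence for the least height of a
rational point in the neighborhood.

\begin{corollary}
Let $n\ge d\ge2$, $0<\delta<1$ and $\delta A\ge\q^{1+\eps}$. If $n=d$, assume also
$A\ge\q^{2+\eps}$. Then $N_V(\delta\q^{n-1}A;\xi,\sigma)=0$ for all but
$O(\delta A^{N_{d,n}}/\q)$ members $V$ of $\V_{d,n}(A)$.
\end{corollary}

\begin{proof}
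For $B=\delta\q^{n-1}A$ we have $\q^{n+\eps}\le B\le A^n$. If $n>d$, then
$A_0\le\max(\q,A^{1/2})$. If $n=d$, then $A_0^n\le\q^{2n-2}A$. In both cases $A_0/A$,
$\q/X$ and $\q^n/B$ are at most $B^{-\eta}$ for some $\eta=\eta(n,\eps)>0$. Hence
$R\ll1$, and the sum of the $N_V$ is $O(\q^{-n}A^{N_{d,n}-1}B)$.
\end{proof}

In \cite[Corollary~1.9]{MS} the exponent $1+\eps$ is reached for $n\ge2d-1$, and the
exponent for $n=d$ is $n+1+\eps$.

\begin{remark}
The closest earlier result with an optimal range is due to Zanoli \cite{Za}. It
concerns quartic surfaces, which are not Fano, and has no adelic conditions.
Proposition~\ref{prop:lower} extends her argument with a fixed line.

As in \cite{LB}, we count the forms vanishing at a given point as lattice points.
The papers \cite{BLS,MS,Za,BZ} bound individual successive minima of this lattice.
We bound its counting function by the $d$-th power of that for linear forms
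(Lemma~\ref{lem:cast}), imitating Castelnuovo's hyperplane section argument for
curves. This gives the exponent $n$. Larger exponents come from the circle method.
We never evaluate the major arcs, but compare them with those at a smaller height,
where the answer is already known. For Theorem~\ref{thm:one}, the minor arcs are
treated one variable at a time, without Weyl differencing (Lemma~\ref{lem:minor}).
For Theorem~\ref{thm:two} we use estimates of Birch \cite{Bi} and Pila \cite{Pi}.
\end{remark}

\section{Notations and conventions}

We write $m=n+1$, $N=N_{d,n}$ and $N'=N_{d-1,n}$. Forms have integer coefficients and
variables $T_0,\dots,T_n$, and are identified with their coefficient vectors. The
Veronese map of degree $d$ is $\nu$, so $\|\nu(\xx)\|\asymp\|\xx\|^d$. The unit ball
of $\R^r$ has volume $V_r$. We put $J_r(q)=q^r\prod_{p\mid q}(1-p^{-r})$ and
$e(t)=e^{2\pi it}$. The divisor function is $\tau$, and $\dist t$ is the distance from
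$t$ to $\Z$. Boxes have sides parallel to the axes. Implicit constants depend only on
$d,n,\eps$, and on the rank in statements about general lattices. The value of
$\eps>0$ may change from line to line.

Let $\xii$ be a unit vector representing $\xi_\infty$, and put
\[
K=\{\bt\in\R^m\mid\|\bt\|\le1,\ \|\bt\wedge\xii\|\le\sigma_\infty\|\bt\|\}.
\]
By \cite[Lemma~8.1]{MS}, there is $\cc\in\Z^m$ with $\gcd(\cc,q)=1$ such that the
primitive representatives of the points with $H(x)\le B$ and
$d_p(x,\xi_p)\le\sigma_p$ for all $p$ form the set
\[
\Omega(X)=\Z^m_\prim\cap\Gamma\cap XK,\qquad\Gamma=\Z\cc+q\Z^m.
\]
A primitive vector in $\Gamma$ is congruent modulo $q$ to $u\cc$ with $u$ a unit.
The constant in the main term is
\begin{equation}\label{eq:C}
\widetilde C=\widetilde C_{d,n}(\xi,\sigma)
=\frac{V_{N-1}\,\varphi(q)}{4\zeta(N-1)\zeta(m)J_m(q)}\int_K\frac{d\bt}{\|\nu(\bt)\|}
\asymp\frac{\varphi(q)}q\,\q^{-n}.
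\end{equation}

For primitive $\xx$, let $\Lambda_i(\xx)$ be the lattice of forms of degree $i$
vanishing at $\xx$. It is primitive of rank $N_{i,n}-1$. We have
$\det\Lambda_1(\xx)=\|\xx\|$ and $\det\Lambda_d(\xx)=\|\nu(\xx)\|$
\cite[Lemma~4]{LB}. For $A\ge1$ put
\[
\rho_i(\xx;A)=A^{1-N_{i,n}}\,\#\{f\in\Lambda_i(\xx)\mid\|f\|\le A\}.
\]

\section{Preliminaries on lattice point counting}

\begin{lemma}\label{lem:gon}
Consider a lattice $\Lambda$ with successive minima $\lambda_1\le\dots\le\lambda_r$.
Then $\det\Lambda\asymp\lambda_1\cdots\lambda_r$, and $\Lambda$ has a basis with
$\|v_i\|\asymp\lambda_i$. For $T>0$, we have
\[
\#\{v\in\Lambda\mid\|v\|\le T\}\asymp\prod_{i=1}^r\max\Bigl(1,\frac T{\lambda_i}\Bigr)
\asymp\max_{L}\frac{T^{\rank L}}{\det L},
\]
where $L$ runs over all sublattices, and $\det\{0\}=1$.
\end{lemma}

\begin{proof}
See \cite[Lemmas~3.1 and~3.2]{MS}, where the basis also satisfies
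$\|\sum t_iv_i\|\asymp\sum|t_i|\lambda_i$. This gives the first estimate of the
display. The second holds since $\det L\gg\lambda_1\cdots\lambda_j$ if $\rank L=j$,
and the reverse inequality holds for the span of $v_1,\dots,v_j$.
\end{proof}

In particular, replacing $T$ by a constant multiple changes this count by a bounded
factor. We quote three estimates from \cite{MS}. The first two are special cases of
Proposition~5.12 and Lemma~5.9 there, and the third is Lemma~6.4.

\begin{lemma}[Matsuzawa--Suzuki]\label{lem:MS}
Let $\Lambda$ be a primitive integral lattice of rank $r\ge2$.
\begin{enumerate}
\item[(i)] The number of primitive vectors of $\Lambda$ of norm at most $A$ is
\[
\frac{V_rA^r}{\zeta(r)\det\Lambda}
+O\biggl(\sum_{1\le j<r}\frac{A^j}{\lambda_1\cdots\lambda_j}
+\frac A{\lambda_1}\log\Bigl(\frac A{\lambda_1}+2\Bigr)\biggr).
\]
\item[(ii)] If $\Lambda\subset\Z^m$ and $X\ge\q$, then
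\[
\#(\Lambda\cap\Omega(X))=\frac{\varphi(q)\mathfrak VX^r}{J_r(q)\zeta(r)\det\Lambda}
+O(\q^{2-r}X^{r-1}+X\log2X).
\]
Here $\mathfrak V\ll\sigma_\infty^{r-1}$ is the volume of the section of $K$ by the
real span of $\Lambda$ if $\Lambda$ meets $\cc+q\Z^m$, and $\mathfrak V=0$ otherwise.
\item[(iii)] For $X\ge1$, we have
\[
\frac{V_{N-1}}{4\zeta(N-1)}\sum_{\xx\in\Omega(X)}\frac1{\|\nu(\xx)\|}
=\widetilde CB+O(\q^{1-n}X^{n-d}\log2X+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The $k$-plane $T_{k+1}=\dots=T_n=0$ lies on $\gg A^{N-N_{d,k}}$ members of
$\V_{d,n}(A)$. Taking $k=0$ gives the first assertion, which implies the second when
$B$ is bounded. Now let $k\ge1$, and let $B\ge\q^n$ be large. Then $X/\q\ge X^{1/n}$.
By Lemma~\ref{lem:MS}(ii), the plane contains $\gg(\varphi(q)/q)\q^{-k}X^{k+1}$ points
of $\Omega(X)$. Divide the resulting lower bound by $\widetilde CA^{N-1}B$.
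\end{proof}

\section{Comparison with linear forms}

\begin{lemma}\label{lem:cast}
For $\xx\in\Z^m_\prim$ and $A\ge1$, we have
$\rho_d(\xx;A)\ll\|\xx\|^\eps\rho_1(\xx;A)^d$.
\end{lemma}

\begin{proof}
Let $P_i(A)$ be the set of values $f(\xx)$ of forms of degree $i$ with $\|f\|\le A$.
Two such forms with the same value differ by an element of $\Lambda_i(\xx)$ of norm at
most $2A$. Conversely, choose one form for each value and add the elements of
$\Lambda_i(\xx)$ of norm at most $A$. The sums are distinct and have norm at most
$2A$. Therefore
\begin{equation}\label{eq:values}
\#P_i(A)\asymp A/\rho_i(\xx;A).
\end{equation}

We may assume $|x_0|=\max_i|x_i|$. For $b\mid x_0$, the linear forms $\ell$ with
$b\mid\ell(\xx)$ form a lattice of index $b$ in $\Z^m$. By M\"obius inversion, the
number of $\ell$ with $\|\ell\|\le T$ and $\gcd(\ell(\xx),x_0)=1$ is
\[
V_mT^m\varphi(|x_0|)/|x_0|+O(\tau(|x_0|)T^{m-1})\qquad(T\ge1).
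\]
So there is such an $\ell$ with $\|\ell\|\ll\|\xx\|^\eps$.

Let $\mathcal R\subset P_1(A)$ represent the classes modulo $x_0$ that meet $P_1(A)$.
Each class contains $O(A)$ elements of $P_1(A)$, so
$\#\mathcal R\gg1/\rho_1(\xx;A)$. Consider the integers
\[
\sum_{j=0}^{d-1}r_j\,x_0^j\,\ell(\xx)^{d-1-j}
\qquad(r_0,\dots,r_{d-2}\in\mathcal R,\ r_{d-1}\in P_1(A)).
\]
They are distinct. Indeed, reduction modulo $x_0$ recovers $r_0$, and we may then
subtract the first term, divide by $x_0$ and repeat. They lie in $P_d(A')$ for some
$A\le A'\ll A\|\xx\|^\eps$. Thus $\#P_d(A')\gg A\rho_1(\xx;A)^{-d}$, and
\eqref{eq:values} gives
\[
\rho_d(\xx;A)\le(A'/A)^{N-1}\rho_d(\xx;A')\ll(A'/A)^N\rho_1(\xx;A)^d.\qedhere
\]
\end{proof}

We next count the lattices $\Lambda_1(\xx)$ one basis vector at a time. This method
goes back to Schmidt \cite{Sch}; see also \cite[Lemma~3.19]{BLS} and
\cite[Section~7]{MS}.

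\begin{lemma}\label{lem:shape}
Let $1\le s_1\le\dots\le s_n$ and $Y=s_1\cdots s_n$. The number of $\xx\in\Omega(X)$
with $s_i\le\lambda_i(\Lambda_1(\xx))<2s_i$ for all $i$ is
\[
\ll\frac{Y^m}{\q^n}\prod_{i<j}\frac{s_i}{s_j}\prod_{i=1}^n\max\Bigl(1,\frac\q{s_i}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the lattice of linear forms with $q\mid\ell(\cc)$, with the norm
given by $\|\ell\|_*^2=\|\ell\|^2+\sigma_\infty^{-2}\ell(\xii)^2$. In this proof,
determinants refer to this norm. We have $\det\Gamma'\ge\q$, and every sublattice has
determinant at least $1$. For $\xx\in\Omega(X)$ and $\ell\in\Lambda_1(\xx)$, we have
$\ell\in\Gamma'$ and $|\ell(\xii)|\le\sigma_\infty\|\ell\|$, so
$\|\ell\|_*\asymp\|\ell\|$.

Take a basis $\ell_1,\dots,\ell_n$ of $\Lambda_1(\xx)$ with $\|\ell_i\|\ll s_i$. Let
$L_i$ be the span of the first $i$ vectors. It is primitive in $\Gamma'$, and
$\det L_i\ll s_1\cdots s_i$. Given $L_{i-1}$, the lattice $L_i$ is determined by a
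vector of norm $O(s_i)$ in the quotient lattice $\Gamma'/L_{i-1}$. This quotient has
rank $m+1-i$ and determinant at least $\q/\det L_{i-1}$. Its sublattices have
determinant at least $1/\det L_{i-1}$. By Lemma~\ref{lem:gon}, the number of choices
for $L_i$ is
\[
\ll s_1\cdots s_{i-1}\max\bigl(s_i^{m+1-i}/\q,\ s_i^{m-i}\bigr).
\]
Finally, $L_n$ determines $\pm\xx$, and
$\prod_is_i^{2(m-i)}=Y^m\prod_{i<j}s_i/s_j$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $B\ge\q^n$ and $A\ge\max(\q,X^{1/n})$. If $n=d$, assume also $A^n\ge\q^{n-1}X$.
We then have
\begin{equation}\label{eq:mean}
\sum_{\xx\in\Omega(X)}\rho_d(\xx;A)\ll\q^{-n}B^{1+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cast}, it suffices to sum $\rho_1(\xx;A)^d$. Divide $\Omega(X)$ into
$O(B^\eps)$ sets as in Lemma~\ref{lem:shape}, with the $s_i$ powers of $2$. For one
such set, let $k$ be the number of $i$ with $s_i>A$, and put
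\[
U=\prod_i\max(1,s_i/A),\qquad W=\prod_i\max(1,A/s_i).
\]
Then $Y\asymp\|\xx\|$ and $U/W=Y/A^n\ll1$. By Lemma~\ref{lem:gon},
$\rho_1(\xx;A)\asymp U/Y$.

If $k=0$, then $\rho_1(\xx;A)^d\asymp1/\|\nu(\xx)\|$, and Lemma~\ref{lem:MS}(iii)
gives the required bound. Let $k\ge1$. Keeping only the pairs $i\le n-k<j$, and using
$\q\le A$, we get
\[
\prod_{i<j}\frac{s_i}{s_j}\le W^{-k}U^{k-n},\qquad
\prod_i\max\Bigl(1,\frac\q{s_i}\Bigr)\le\min(W,\q^{n-1}).
\]
So the set contributes
\[
\ll\q^{-n}Y^{m-d}\cdot(U/W)^k\,U^{d-n}\min(W,\q^{n-1}).
\]
We have $Y^{m-d}\ll B$. If $n>d$, the factor after the dot is at most
$(U/W)^{k-1}\ll1$. If $n=d$, it is $\ll\q^{n-1}X/A^n\le1$.
\end{proof}

\section{Preliminary lemmas for the circle method}

For $j\ge1$ and $\alpha\in\R/\Z$, define
\[
h_j(\alpha)=\min_{r\in\Z_{\ge1}}\max\bigl(r,\ (7X)^j\dist{r\alpha}\bigr),\qquad
\MM_X(Q)=\{\alpha\mid h_d(\alpha)\le Q\}.
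\]
Dirichlet's theorem and the definition give
\begin{equation}\label{eq:arcs}
h_d(\alpha)\le(7X)^{d/2},\qquad\operatorname{meas}\MM_X(Q)\ll Q^2X^{-d}.
\end{equation}
For a form $f$ of degree $d$ and a bounded set $C\subset\R^m$, put
\[
S_f(\alpha;C,X)=\sum_{\xx\in\Z^m_\prim\cap\Gamma\cap XC}e(\alpha f(\xx)).
\]

\begin{lemma}\label{lem:major}
Let $n\ge3$, $A,Q\ge1$ and $\|f\|\ll A$. Consider either
\begin{itemize}
\item the set $C=K$, with $\rr=\q$, or
\item a box $C\subset[-2,2]^m$, with $\rr=q$.
\end{itemize}
There is a number $c$, independent of $X$, such that for $X\ge(\rr Q)^2$ we have
\[
X^{d-m}\int_{\MM_X(Q)}S_f(\alpha;C,X)\,d\alpha=c+O(\rr^{1-n}AQ^3X^{-1}).
\]
\end{lemma}

\begin{proof}
The set $\MM_X(Q)$ is the disjoint union of the arcs $\alpha=a/r+\beta X^{-d}$ with
$r\le Q$, $(a,r)=1$ and $|\beta|\le7^{-d}Q/r$. So it suffices to show
\begin{equation}\label{eq:pointwise}
S_f(\alpha;C,X)=c(a,r,\beta)X^m+O(\rr^{1-n}AQX^n).
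\end{equation}
By M\"obius inversion, $S_f=\sum_{(l,q)=1}\mu(l)S_l$. Here $S_l$ is the sum of
$e(\alpha f(l\yy))$ over the $\yy\ne0$ that lie in $(X/l)C$ and are congruent modulo
$q$ to a unit multiple of $\cc$. It is empty unless $l\ll X$.

Put $s=q/\rr$. The set $C$ is a disjoint union of at most two convex sets. It lies in
a rectangular parallelepiped $\Pi$ centered at $0$, with one side $O(1)$ and $n$ sides
$O(s)$. Hence, in a grid of cubes of side $h\le s$, those meeting $\Pi$ have total
volume $O(s^n)$. Those meeting the boundary of $C$ have total volume $O(hs^{n-1})$.

Let $l\le L\coloneqq X/(r\rr)$. Divide the $\yy$ into $\varphi(q)r^m$ classes modulo
$qr$. On each class $e(af(l\yy)/r)$ is constant, and $l\yy/X$ runs over a grid of side
$h=lqr/X\le s$. Comparison with $\int_Ce(\beta f(\bt))\,d\bt$ gives
\[
S_l-c_l(X/l)^m\ll qr^mh^{1-m}s^{n-1}(1+A|\beta|)+1\ll\rr^{1-n}AQ(X/l)^n+1.
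\]
Here $c_l\ll\rr^{-n}$ is defined for all $l$ and does not depend on $X$.

For $l>L$ we have $\yy\in r\rr\Pi$, so the grid of side $s$ gives $S_l\ll\rr r^m$.
These $l$ contribute $O(X\rr Q^m)=O(\rr^{1-n}X^n)$. Finally,
$\sum_{l>L}|c_l|(X/l)^m\ll\rr^{-n}X^m/L\le\rr^{1-n}QX^n$. This proves
\eqref{eq:pointwise}.
\end{proof}

The case $j=1$ of the next lemma is a form of Vinogradov's classical lemma on small
fractional parts.

\begin{lemma}\label{lem:level}
Let $1\le j<d$, $Q\ge1$ and $Q^3\le X^{j-1}$. For $\beta,\gamma\in\R$, we have
\[
\#\{y\in\Z\mid|y|\le X,\ h_j(\beta y+\gamma)\le Q\}
\ll X^\eps\Bigl(1+\frac{XQ}{h_{j+1}(\beta)}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the set has at least two elements. For each element $y$, choose a
reduced fraction $z_y$ with denominator $r_y\le Q$ and
\begin{equation}\label{eq:approx}
|\beta y+\gamma-z_y|\le\frac Q{r_y(7X)^j}.
\end{equation}
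For any three elements, the number
\[
r_{y_1}r_{y_2}r_{y_3}\bigl((y_2-y_3)z_{y_1}+(y_3-y_1)z_{y_2}+(y_1-y_2)z_{y_3}\bigr)
\]
is an integer of absolute value at most $6XQ^3/(7X)^j<1$. So the points $(y,z_y)$ are
collinear. Write $z_y=(ay+b)/s$ with $\gcd(a,b,s)=1$ and $1\le s\le2XQ^2$.

Each $r_y$ divides $s$. Suppose that $t\ge2$ elements have $r_y=r$. For them
$s/r=\gcd(ay+b,s)$, and this is coprime to $a$. So they lie in one class modulo $s/r$,
and their diameter $L\le2X$ is at least $(t-1)s/r$. Applying \eqref{eq:approx} to the
two extreme elements, we obtain
\[
s\le\frac{2XQ}{t-1},\qquad
|s\beta-a|\le\frac{2Qs}{rL(7X)^j}\le\frac{2Q}{(t-1)(7X)^j}.
\]
Thus $t\le1+14XQ/h_{j+1}(\beta)$. There are $\tau(s)\ll X^\eps$ values of $r$.
\end{proof}

\section{Key lemma}

In this section we assume
\begin{equation}\label{eq:range}
n\ge26d,\qquad A\ge\max(2,\q),\qquad A^n\le X\le A^{\frac1d\binom{n-24d}{d}}.
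\end{equation}
For an integer $D\ge1$, let $F_D(t)=|D^{-1}\sum_{0\le a<D}e(at)|^2$. We have
$0\le F_D\le1$, and $F_D(t)=F_{D'}(t)F_{D/D'}(D't)\le F_{D'}(t)$ if $D'\mid D$. Let $D$
be the largest power of $2$ not exceeding $A$, and put
\[
\Phi(\alpha,\xx)=\prod_MF_D(\alpha M(\xx)),
\]
where $M$ runs over the monomials of degree $d$.

\begin{lemma}\label{lem:minor}
If $Q=h_d(\alpha)\ge A^{m/4}$, then
\[
\sum_{\xx\in\Z^m\cap[-X,X]^m}\Phi(\alpha,\xx)\ll\frac{X^{m+\eps}}{Q^2A^m}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We fix the parameters. Put
\[
u=12d,\quad k=n-2u,\quad E=\binom kd+u\binom k{d-1},\quad G=Q^2A^m,\quad W=G^{2/u}.
\]
Then $k\ge2d$ and $u\binom k{d-1}\ge uk\ge m$. By \eqref{eq:arcs}, \eqref{eq:range} and
the assumption on $Q$, we have
\[
1<G\le\min(Q^6,\ X^{2d},\ 7^dA^E).
\]
Let $D'$ be the largest power of $2$ not exceeding $\min(A,G^{1/E})$. Then $D'\mid D$
and $D'\asymp G^{1/E}$. Since $E>6d$, we get
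\begin{equation}\label{eq:par}
W^3\le X,\qquad D'W^{d-1}<G^{1/6}\le Q.
\end{equation}

\textbf{Step 2.} We sort the variables. For $I\subset\{0,\dots,n\}$, an
\emph{$I$-form} is a combination of squarefree monomials of equal degree in the $T_i$
with $i\in I$, whose coefficients are integers of absolute value less than $D'$. Call
$I$ \emph{admissible} for $\xx$ if
\[
h_j(\alpha g(\xx))>W^{j-1}
\]
for all $1\le j\le d$ and all non-zero $I$-forms $g$ of degree $d-j$. The empty set is
admissible by \eqref{eq:par}, because $h_d(\alpha)\le|g|h_d(g\alpha)$ for an integer
$g\ne0$.

Put $I_0=\emptyset$ and treat $i=0,\dots,n$ in turn.
\begin{itemize}
\item If $\#I_i=k$, put $I_{i+1}=I_i$.
\item If $\#I_i<k$ and $I_i\cup\{i\}$ is admissible, put $I_{i+1}=I_i\cup\{i\}$.
\item Otherwise put $I_{i+1}=I_i$, and call $i$ \emph{rejected}.
\end{itemize}
Each $I_i$ is admissible and depends only on $x_0,\dots,x_{i-1}$. Let
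$\Phi_i=\prod_MF_{D'}(\alpha x_iM(\xx))$, where $M$ runs over the squarefree monomials
of degree $d-1$ in the variables indexed by $I_i$. The monomials $T_iM$ are all
distinct, so $\Phi\le\Phi_0\cdots\Phi_n$.

\textbf{Step 3.} Fix $x_0,\dots,x_{i-1}$, and let $x_i$ be uniformly distributed on
$\Z\cap[-X,X]$. We claim that
\begin{equation}\label{eq:step}
\operatorname{Prob}(i\text{ is rejected})\ll X^\eps G^{-1/u},\qquad
\mathbb E\,\Phi_i\ll(D')^{-\binom{\#I_i}{d-1}}.
\end{equation}
If $i$ is rejected, some non-zero $(I_i\cup\{i\})$-form $g=T_ig_1+g_0$ of degree $d-j$
has $h_j(\alpha g(\xx))\le W^{j-1}$. Here $g_0,g_1$ are $I_i$-forms. As $I_i$ is
admissible, we have $g_1\ne0$, $j<d$ and $h_{j+1}(\alpha g_1(\xx))>W^j$. By
Lemma~\ref{lem:level} and \eqref{eq:par}, this event has probability $O(X^\eps/W)$ for
each $g$. The form $g$ involves at most $k$ variables and $k\ge2d$, so the number of
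possible $g$ is $\ll(D')^{\binom k{d-1}}\le G^{1/u}$. This proves the first bound.

For the second, let $\mathcal G$ be the set of $I_i$-forms of degree $d-1$ with
coefficients in $[0,D')$. Then
\[
\Phi_i=\biggl|\frac1{\#\mathcal G}\sum_{g\in\mathcal G}e(\alpha g(\xx)x_i)\biggr|^2.
\]
By admissibility with $j=1$, the numbers $\alpha g(\xx)$ are more than $1/(7X)$ apart
modulo $1$. The large sieve \cite{MV}, in its dual form, states that
\[
\sum_{|y|\le X}\biggl|\sum_{g\in\mathcal G}e(\beta_gy)\biggr|^2
\ll(X+\delta^{-1})\,\#\mathcal G
\]
if the $\beta_g$ are $\delta$-spaced modulo $1$. So $\mathbb E\,\Phi_i\ll1/\#\mathcal G$,
as claimed.

\textbf{Step 4.} There are at most $2^m$ possibilities for the set $J$ of rejected
indices, and $J$ determines all the $I_i$. Fix $J$, and average over $x_n,\dots,x_0$ in
this order. Use the first bound of \eqref{eq:step} for $i\in J$ and the second for
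$i\notin J$. If $\#J\ge u$, the first bound gives $O(X^\eps/G)$. Otherwise at least
$k+u$ indices are not rejected. For the first $k+u$ of them, $\#I_i$ takes the values
$0,1,\dots,k-1$, and then $u$ times the value $k$. Since
$\sum_{t<k}\binom t{d-1}=\binom kd$, the second bound gives
$O(X^\eps(D')^{-E})=O(X^\eps/G)$.
\end{proof}

\begin{proposition}\label{prop:large}
The estimate \eqref{eq:mean} holds under the assumption \eqref{eq:range}.
\end{proposition}

\begin{proof}
We have $\Phi(\alpha,\xx)=\sum_fw(f)e(\alpha f(\xx))$, where
\[
w(f)=\prod_MD^{-1}\max(0,1-|a_M|/D)\qquad\text{for }f=\sum_Ma_MM.
\]
The weights have sum $1$. By Lemma~\ref{lem:gon},
$\int_0^1\Phi(\alpha,\xx)\,d\alpha\asymp\rho_d(\xx;A)/A$. Put
$\Psi(\alpha,X)=\sum_{\xx\in\Omega(X)}\Phi(\alpha,\xx)\ge0$. Then \eqref{eq:mean} is
equivalent to
\begin{equation}\label{eq:Psi}
X^{d-m}\int_0^1\Psi(\alpha,X)\,d\alpha\ll\q^{-n}A^{-1}X^\eps.
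\end{equation}
By Proposition~\ref{prop:small}, this holds with $X_0=A^n$ in place of $X$.

Let $Q_0=A^{m/4}$. Then $X_0\ge(\q Q_0)^2$ and $X_0\ge A^3Q_0^3$. Applying
Lemma~\ref{lem:major} at $X$ and at $X_0$, we get
\[
X^{d-m}\int_{\MM_X(Q_0)}\Psi(\alpha,X)\,d\alpha
=X_0^{d-m}\int_{\MM_{X_0}(Q_0)}\Psi(\alpha,X_0)\,d\alpha+O(\q^{-n}A^{-1}).
\]
As $\Psi\ge0$, the right-hand side is $O(\q^{-n}A^{-1}X^\eps)$. The other $\alpha$ are
covered by $O(\log X)$ sets $\MM_X(2Q)\setminus\MM_X(Q)$ with $Q\ge Q_0$. By
\eqref{eq:arcs} and Lemma~\ref{lem:minor}, each contributes $O(A^{-m}X^\eps)$ to
\eqref{eq:Psi}. This suffices since $A\ge\q$.
\end{proof}

\section{Proof of the first main result}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first note that \eqref{eq:mean} holds with $A_0$ in place of $A$. If $A_0<2$, then
$X$ is bounded and this is trivial. If $X\le A_0^n$, it is
Proposition~\ref{prop:small}. In the remaining case $\theta>n$, and it is
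Proposition~\ref{prop:large}.

We have
\[
\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)=\frac14\sum_{\xx\in\Omega(X)}
\#\{f\in\Lambda_d(\xx)\mid f\text{ primitive},\ \|f\|\le A\}.
\]
Apply Lemma~\ref{lem:MS}(i). For $1\le j\le N-2$, Lemma~\ref{lem:gon} gives
\[
\frac{A^j}{\lambda_1\cdots\lambda_j}\ll\Bigl(\frac A{A_0}\Bigr)^jA_0^{N-1}\rho_d(\xx;A_0).
\]
Also $\log(A+2)\ll(A/A_0)\log2A_0$ and $N\ge4$. So the error for each $\xx$ is
\[
\ll A^{N-2}A_0\,(\log2A_0)\,\rho_d(\xx;A_0).
\]
Since $A_0\le X$, these errors sum to $O(\q^{-n}A^{N-2}A_0B^{1+\eps})$. By
Lemma~\ref{lem:MS}(iii), the main terms sum to
\[
\widetilde CA^{N-1}B+O\bigl(A^{N-1}(\q^{1-n}X^{n-d}\log2X+1)\bigr).
\]
The theorem follows from $\widetilde C\gg\q^{-n}B^{-\eps}$.
\end{proof}

\section{Weyl's inequality and singular locus}

From now on, let $n\ge2^{d+4}d^3$ and $\kappa=2^{d+1}(d-1)$. We have
$N/N'=(n+d)/d$. We also have $n\ge512$ and $k=n-24d\ge0.9n$, so that
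$\frac1d\binom kd\ge\frac12\binom k2\ge n^2/5$. It follows that
\begin{equation}\label{eq:num}
N\ge8d\kappa N',\qquad N'\ge m,\qquad\theta\ge50m,\qquad N\ge N_{d,n-1}\ge50md.
\end{equation}

\begin{definition}
A form $f$ of degree $d$ is \emph{regular} if $\{\nabla f=0\}$ has codimension at
least $\kappa$ in $\C^m$.
\end{definition}

A regular form has no linear factor. We shall use the elementary fact that an
algebraic set of dimension $r$, defined by equations of bounded degree, has $O(T^r)$
integral points of norm at most $T\ge1$.

In the next lemma we treat the partial derivatives one at a time. This follows the
spirit of Poonen \cite{Po}; see Slavov \cite{Sl} for the geometry of this locus.

\begin{lemma}\label{lem:irr}
There are $O(A^{2(\kappa-1)N'})$ irregular forms with $\|f\|\le A$.
\end{lemma}

\begin{proof}
Put $r=\kappa-1$. Write $f=f_0+\dots+f_n$, where $f_i$ collects the monomials whose
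last variable is $T_i$. Over $\C$, the map $f_i\mapsto\partial_if_i$ is a linear
bijection onto the forms of degree $d-1$ in $T_0,\dots,T_i$. The set
$Z_i=\{\partial_if=\dots=\partial_nf=0\}$ depends only on $f_i,\dots,f_n$. Put
$Z_{n+1}=\C^m$. If $f$ is irregular, then $\dim Z_i=\dim Z_{i+1}\ge m-r$ for all $i$
outside a set of at most $r$ indices. Fix this set, and choose $f_n,\dots,f_0$ in this
order. For an index in the set there are $O(A^{N'})$ choices.

For any other $i$, the form $\partial_if$ vanishes on an irreducible component of
$Z_{i+1}$ of dimension at least $m-r$. By B\'ezout's theorem there are $O(1)$
components. On such a component, at least $i+1-r$ of $T_0,\dots,T_i$ are algebraically
independent. Since $\partial_if-\partial_if_i$ has already been chosen, $f_i$ lies in
one of $O(1)$ affine subspaces of codimension at least $N_{d-1,i-r}$. Here
$N_{d-1,j}=0$ for $j<0$. The lemma follows from
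\[
\sum_{i=0}^n(N_{d-1,i}-N_{d-1,i-r})\le rN'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pila}
A non-zero form of degree $d$ has $O(X^{n-1/2+\eps})$ integral zeros of norm at most
$X$ that are not zeros of a rational linear factor.
\end{lemma}

\begin{proof}
Consider a factor of degree $b\ge2$ that is irreducible over $\Q$. If it is absolutely
irreducible, Pila's theorem \cite{Pi} gives $O(X^{m-2+1/b+\eps})$ zeros, uniformly in
the coefficients. Otherwise its rational zeros lie on two distinct conjugate
components, and there are $O(X^{m-2})$ of them.
\end{proof}

The next statement combines \cite[Lemmas~2.1--2.5 and~3.1--3.3]{Bi}. The linear phase
disappears in the differencing. The coefficients of $f$ enter only through the size of
$r$, which is a value of one of the multilinear forms attached to $f$.

\begin{lemma}[Birch]\label{lem:birch}
Consider a regular form $f$, real numbers $1\le U\le P$ and $\alpha$, a real linear
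form $\lambda$, and a box with sides at most $P$. Then either the sum of
$e(\alpha f(\yy)+\lambda(\yy))$ over the integral points of the box is
$O(P^{m+\eps}U^{-\kappa/2^{d-1}})$, or there is an integer $1\le r\ll\|f\|U^{d-1}$ with
$\dist{r\alpha}\le U^{d-1}P^{-d}$.
\end{lemma}

\begin{lemma}\label{lem:weyl}
Let $f$ be regular with $\|f\|\le A$, and let $C\subset[-2,2]^m$ be a box with sides at
most $1$. If $Q=h_d(\alpha)\ge A^m$, then $S_f(\alpha;C,X)\ll X^{m+\eps}Q^{-3}$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is large. We have
\[
S_f(\alpha;C,X)=\sum_{l\ll X}\mu(l)\sum_{0\ne\yy\in\Z^m\cap(X/l)C}
\mathbf 1_\Gamma(l\yy)\,e(\alpha l^df(\yy)).
\]
The terms with $l>Q^{3/n}$ contribute $O(X^mQ^{-3})$. By \eqref{eq:arcs}, so does the
insertion of $\yy=0$ for the other $l$. Let $l\le Q^{3/n}$, and write
$\mathbf 1_\Gamma$ as the average of the characters of $\Z^m/\Gamma$. Apply
Lemma~\ref{lem:birch} to $\alpha l^d$, with $P=X/l$ and $U^{d-1}=Q^{3/4}$. This is
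allowed since $Ul\le(7X)^{3/4+3d/(2n)}\le X$. The second alternative would give
\[
Q=h_d(\alpha)\ll AU^{d-1}l^d\le Q^{3/4+(3d+1)/n},
\]
which is false for large $Q$. So the inner sum is $O((X/l)^{m+\eps}Q^{-3})$.
\end{proof}

\section{Asymptotic formula at large height}

Let $A\ge\q$, and put
\[
X_1=A^{25m},\qquad\mathcal E=(\q A^{-1}+A^{-1/2})A^\eps.
\]
In the next two subsections we assume $X\ge X_1$.

\subsection{Regular forms}

\begin{proposition}\label{prop:regular}
Let $A$ be large in terms of $d,n$, and let $X\le A^{4N}$. The regular forms
contribute $\widetilde CA^{N-1}B(1+O(\mathcal E))$ to
$\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)$.
\end{proposition}

\begin{proof}
For a bounded set $C$, let $X^{m-d}Z(C,X)$ be the number of pairs $(f,\xx)$ such that
$f$ is primitive and regular, $\|f\|\le A$, $\xx\in\Z^m_\prim\cap\Gamma\cap XC$ and
$f(\xx)=0$. We must show $Z(K,X)=4\widetilde CA^{N-1}(1+O(\mathcal E))$. Since
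$\widetilde C\gg A^{-n-\eps}$, an error $O(A^{N-m-1})$ is acceptable.

Tile $\R^m$ by half-open cubes of side $A^{-4}$, and let $C$ be one of them that meets
$K$. Use Lemma~\ref{lem:major} with $Q=A^{6m}$. On the remaining $\alpha$, use
Lemma~\ref{lem:weyl} and \eqref{eq:arcs} in dyadic ranges. Doing this at $X$ and at
$X_1$, and summing over $f$, we obtain
\begin{equation}\label{eq:cube}
Z(C,X)=Z(C,X_1)+O(A^{N-6m+\eps}).
\end{equation}

Write $\sigma_\infty=\sin\vartheta$ with $A^{-1}\le\vartheta\le\pi/2$. Define $K^\pm$
in the same way as $K$, with radius $1\pm A^{-1/2}$ and with $\vartheta$ replaced by
$\min(\pi/2,(1\pm A^{-1/2})\vartheta)$. Let $\mathcal B$ be the ball of radius $A^{-2}$
about $0$. A cube not contained in $\mathcal B$ subtends an angle $O(A^{-2})$ at $0$.
So the cubes meeting $K$ lie in $K^+\cup\mathcal B$, and the cubes contained in $K$
cover $K^-\setminus\mathcal B$. Summing \eqref{eq:cube} over $O(A^{4m})$ cubes, we get
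\[
Z(K^-,X_1)-Z(\mathcal B,X_1)\le Z(K,X)+O(A^{N-m-1})\le Z(K^+,X_1)+Z(\mathcal B,X_1).
\]

We evaluate the outer terms by Theorem~\ref{thm:one}, noting that
$X_1^{1/\theta}\le A^{1/2}$ by \eqref{eq:num}. With no adelic condition, it gives
$Z(\mathcal B,X_1)\ll A^{N-1-2(m-d)}$, which is acceptable. By Lemma~\ref{lem:irr} and
\eqref{eq:num}, including the irregular forms changes $Z(K^\pm,X_1)$ by
\[
O(X_1^dA^{2(\kappa-1)N'})=O(A^{N-2m}).
\]
Polar coordinates show that replacing $K$ by $K^\pm$ multiplies the integral in
\eqref{eq:C} by $1+O(A^{-1/2})$. Hence
\[
Z(K^\pm,X_1)=4\widetilde CA^{N-1}(1+O(\mathcal E)).
\]
For $K^-$ we have assumed $A\ge2\q$, so that Theorem~\ref{thm:one} applies. If
$A<2\q$, then $\mathcal E\gg1$ and the upper bound alone suffices.
\end{proof}

\subsection{Forms with a linear factor}

Let $\mathcal L$ be the number of pairs $(V,x)$ counted by $\sum_VN_V(B;\xi,\sigma)$
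for which $x$ lies on a rational hyperplane contained in $V$. For a primitive linear
form $\ell$, let $M_\ell$ be the lattice of forms of degree $d$ divisible by $\ell$. It
is primitive of rank $N'$. By Gauss's lemma and $\|\ell g\|\asymp\|\ell\|\|g\|$, all its
successive minima are $\asymp\|\ell\|$. Put
\begin{equation}\label{eq:Cprime}
C'_{d,n}=\frac{V_{N'}V_n}{8\zeta(N')\zeta(n)}
\sum_{\ell\text{ primitive}}\frac1{\|\ell\|\det M_\ell}.
\end{equation}
The series converges because $N'\ge m$.

\begin{lemma}\label{lem:lin}
We have $\mathcal L\ll(\varphi(q)/q)\q^{1-n}A^{N'}X^n$. If $\q=1$, then
\[
\mathcal L=C'_{d,n}A^{N'}X^n\bigl(1+O(A^{-1}\log2A)\bigr).
\]
\end{lemma}

\begin{proof}
Only those $\ell$ with $\|\ell\|\ll A$ occur. By Lemma~\ref{lem:MS}(i), the number of
primitive $f\in M_\ell$ with $\|f\|\le A$ is
\[
\frac{V_{N'}A^{N'}}{\zeta(N')\det M_\ell}+O\bigl((A/\|\ell\|)^{N'-1}\bigr).
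\]
By Lemma~\ref{lem:MS}(ii) and $X\ge X_1$, the number of zeros of $\ell$ in $\Omega(X)$
is $\ll(\varphi(q)/q)\q^{1-n}X^n/\|\ell\|$. Summing the product over $\ell$ gives the
first assertion.

If $\q=1$, the number of zeros is $V_nX^n/(\zeta(n)\|\ell\|)+O(X^{n-1})$. Sum the
product over $\ell$, and divide by $8$ for the signs of $\ell,f,\xx$. The error terms
and the tail of \eqref{eq:Cprime} contribute $O(A^{N'-1}X^n\log2A)$. A pair $(V,x)$ is
counted more than once only if $x$ lies on two hyperplanes in $V$. There are
$O(A^{N'}X^{n-1}\log2A)$ such pairs.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose first that $X\le X_1$. Then $A_0\le\max(\q,A^{1/2})$ and $\log B\ll\log A$, so
Theorem~\ref{thm:one} gives \eqref{eq:two} without its last term. If $\q=1$, the ratio
of the second main term in \eqref{eq:all} to the first is
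$\asymp\Delta_{n-1}$, which is at most $A^{-1}$ by \eqref{eq:num}. So \eqref{eq:all}
also holds.

Now let $X\ge X_1$. We claim that
\begin{equation}\label{eq:final}
\sum_{V\in\V_{d,n}(A)}N_V(B;\xi,\sigma)
=\widetilde CA^{N-1}B(1+O(\mathcal E))+\mathcal L+O(X^{n-1/5}).
\end{equation}
If $A$ is bounded or $X>A^{4N}$, then $A^N\ll X^{1/4}$. The first term on the right is
then $O(X^{n-1/5})$, and \eqref{eq:final} follows from Lemma~\ref{lem:pila}.

Otherwise Proposition~\ref{prop:regular} accounts for the regular forms. By
Lemmas~\ref{lem:irr} and~\ref{lem:pila}, the irregular forms contribute
\[
\mathcal L+O\bigl(A^{2(\kappa-1)N'}X^{n-1/2+\eps}\bigr).
\]
If $X\ge A^{8\kappa N'}$, this error is $O(X^{n-1/5})$. If not, then by \eqref{eq:num}
it is
\[
\ll A^{2(\kappa-1)N'}X^{d-1}B\le A^{8d\kappa N'-2N'}B\le A^{N-2m}B
\ll\widetilde CA^{N-2}B.
\]
This proves \eqref{eq:final}.

By Lemma~\ref{lem:lin} and $X\ge X_1$, we have
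\[
\mathcal L+X^{n-1/5}\ll\frac{\varphi(q)}q\,\q^{1-n}A^{N'}X^n
\asymp\widetilde CA^{N-1}B\,\Delta_{n-1},
\]
which gives \eqref{eq:two}. For $\q=1$, inserting the second part of
Lemma~\ref{lem:lin} into \eqref{eq:final} gives \eqref{eq:all}.
\end{proof}

\end{document}
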